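\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oM}{\overline{M}}

\title{A short proof of McKinnie's theorem on generic abelian crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of McKinnie's theorem that a generic abelian crossed product $p$-algebra has a $p$-power central element over some prime to $p$ extension exactly when its matrix is strongly degenerate. The proof reduces the coordinates of one element modulo a valuation of a field, and uses no theory of valued or graded division algebras. The same reduction shows that Saltman's indecomposable algebras of degree $p^2$ stay indecomposable over prime to $p$ extensions.
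\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fix a prime $p$. An element of a central simple algebra is \emph{$p$-power central} if it lies outside the center and its $p$-th power lies inside. A \emph{prime to $p$ extension} is a finite field extension of degree not divisible by $p$. Amitsur and Saltman \cite{AS} showed that a division algebra of $p$-power degree in characteristic $p$ need not be cyclic, because certain generic abelian crossed products have no $p$-power central elements. McKinnie \cite[Theorem 3.9 and Corollary 3.10]{McK} found the exact condition, strong degeneracy, for such an element to exist after a prime to $p$ extension. She deduced that no such extension makes the Amitsur--Saltman algebras cyclic. We reprove these two results in full as Theorem \ref{main} and Corollary \ref{noncyclic}.

The proof in \cite{McK} passes to iterated Laurent series, defines strong degeneracy for semi-ramified division algebras through their associated graded rings, and shows that this whole structure survives extension of scalars. It rests on theorems of Jacob and Wadsworth, of Boulagouaz, and of Morandi. The later work on these algebras known to us, \cite{McK2}, \cite{Mou} and \cite{MW}, also proceeds through valued and graded division algebras.

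We avoid this theory by placing the generic algebra inside a scalar extension of the crossed product $\Delta$ from which it is built. There the structure constants lie in the ground field, so reducing coordinates modulo a valuation is a ring homomorphism. For a suitable valuation, every nonzero element of the generic algebra can be scaled so that it reduces to a single nonzero homogeneous term. Besides Galois theory and Hilbert's Theorem 90, the proof uses only two textbook facts on valuations of fields, stated in section \ref{sec2}. It needs no completions, no Brauer group, and not even the fact that the generic algebra is a division algebra.

The paper is arranged as follows. In section \ref{sec1} we express strong degeneracy as a norm equation and descend that equation along prime to $p$ extensions. In section \ref{sec2} we choose the valuation. In section \ref{sec3} we carry out the reduction and prove the theorem. The last subsection, which is not needed for the theorem, applies the reduction to indecomposability. Remarks after the proofs record which ideas come from earlier work.

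\section{Strong degeneracy as a norm equation}\label{sec1}

Throughout, $K/F$ is a Galois extension with group $G=\langle\sigma_1\rangle\times\dots\times\langle\sigma_r\rangle$, where $r\geq 2$ and the order $n_i>1$ of $\sigma_i$ is a power of $p$. The characteristic of $F$ is arbitrary unless specified. For $m\in\N^r$ we write $\sigma^m=\sigma_1^{m_1}\cdots\sigma_r^{m_r}$, and likewise for other $r$-tuples. Put $I=\{m\in\N^r : 0\leq m_i<n_i\text{ for all }i\}$. We fix an abelian crossed product
\[
\Delta=(K/F,w_\sigma,u,b)=\bigoplus_{m\in I}Kw^m .
\]
Its relations are $w_ia=\sigma_i(a)w_i$ for $a\in K$, $w_iw_j=u_{ij}w_jw_i$, and $w_i^{n_i}=b_i$, where $u_{ij},b_i\in K^*$. Define $u_{i,m}\in K^*$ by $w_iw^mw_i^{-1}=u_{i,m}w^m$.

A field written as a subscript denotes extension of scalars. If $k/F$ is a prime to $p$ extension, then $K_k$ is a field, Galois over $k$ with group $G$.

\begin{definition}[{\cite[Definition 1.5]{McK}}]\label{defsd}
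We call $u$ {\bf strongly degenerate} if, for some $\sigma^m$ of order $p$ and some $l,a_1,\dots,a_r\in K^*$,
\[
u_{i,m}=\frac{\sigma^m(a_i)}{a_i}\,\frac{l}{\sigma_i(l)}\qquad(1\leq i\leq r).
\]
\end{definition}

\begin{lemma}\label{norm}
The following are equivalent.
\begin{itemize}
\item[(i)] $u$ is strongly degenerate.
\item[(ii)] $(lw^m)^p\in F$ for some $\sigma^m$ of order $p$ and some $l\in K^*$.
\item[(iii)] $(lw^m)^p\in k$ for some $\sigma^m$ of order $p$, some prime to $p$ extension $k/F$, and some $l\in K_k^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=\sigma^m$ have order $p$. Put $\Nm(l)=l\,\tau(l)\cdots\tau^{p-1}(l)$ and $\beta=(w^m)^p\in K^*$, so that $(lw^m)^p=\Nm(l)\beta$. For $l\in K^*$, conjugating by $w_i$ gives
\[
\sigma_i(\Nm(l)\beta)=(\sigma_i(l)u_{i,m}w^m)^p=\Nm(\sigma_i(l)u_{i,m})\beta .
\]
Thus $\Nm(l)\beta\in F$ if and only if $\Nm(u_{i,m}\sigma_i(l)/l)=1$ for all $i$. By Hilbert's Theorem 90, (i) and (ii) are equivalent.

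Clearly (ii) implies (iii). Assume (iii), and let $d=[k:F]$. The norm $\nu\colon K_k^*\to K^*$ commutes with $G$ and sends $k^*$ into $F^*$. Applying it to $\Nm(l)\beta\in k^*$ gives $\Nm(\nu(l))\beta^d\in F^*$. Choose integers $s,q$ with $ds=pq+1$ and put $l_0=\nu(l)^s\beta^q$. Since $\beta$ commutes with $w^m$, it is fixed by $\tau$. Hence
\[
\Nm(l_0)\beta=\Nm(\nu(l))^s\beta^{pq+1}=\bigl(\Nm(\nu(l))\beta^d\bigr)^s\in F,
\]
which is (ii).
\end{proof}

\begin{remark}
The first paragraph is McKinnie's computation \cite[Lemma 1.7]{McK}. She also descends by a norm \cite[Theorem 1.13]{McK}, and then compares $\Delta$ with its powers in the Brauer group. The formula for $l_0$ replaces that comparison.
\end{remark}

\section{Valuations on prime to $p$ extensions}\label{sec2}

We use the following two facts.
\begin{itemize}
\item[(V1)] If $E$ is a finite extension of a rational function field $L(x)$, then $[E:L(x)]=\sum ef$. The sum is over the extensions to $E$ of the $x$-adic valuation, and $e,f$ are the ramification index and residue degree. (See \cite[Chapter I, Proposition 10]{Se}, applied to $L[x]$.)
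\item[(V2)] A valuation of a field with values in $\Gamma$ extends to any finite field extension, with values in $\Gamma\otimes\Q$. (See \cite[\S\S3.1--3.2]{EP}.)
\end{itemize}
Let $F'=F(x_1,\dots,x_r)$ be the rational function field and let $E/F'$ be a prime to $p$ extension. In an algebraic closure of $E$ choose $t_i$ with $t_i^{n_i}=x_i$, and put $M=E(t_1,\dots,t_r)$.

\begin{lemma}\label{val}
There is a valuation $v$ on $M$, trivial on $F$, such that
\begin{itemize}
\item[(i)] the residue field $k$ of $E$ is a prime to $p$ extension of $F$, and
\item[(ii)] $v(ct^m)\neq v(c't^{m'})$ for all $c,c'\in E^*$ and all distinct $m,m'\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $\Z^r$ lexicographically. By induction on $r\geq 0$ we find a valuation $v\colon E^*\to\Z^r$, trivial on $F$, such that (i) holds and $\delta=\det(v(x_1),\dots,v(x_r))$ is prime to $p$. For $r=0$ take the trivial valuation.

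For $r>0$ put $L=F(x_2,\dots,x_r)$. By (V1), $E$ has a normalized discrete valuation $v_1$, trivial on $L$, with residue field $E_1$, such that $e=v_1(x_1)$ and $[E_1:L]$ are both prime to $p$. Let $\pi$ be a uniformizer and let $v'$ be the valuation on $E_1$ given by induction. The composite valuation
\[
v(c)=\Bigl(v_1(c),\ v'\bigl(\,\overline{c\pi^{-v_1(c)}}\,\bigr)\Bigr)
\]
has the same residue field as $v'$. Also $v(x_1)=(e,*)$ and $v(x_i)=(0,v'(x_i))$ for $i>1$. So its determinant is $e$ times that of $v'$, which completes the induction.

Extend $v$ to $M$ by (V2). If $v(ct^m)=v(c't^{m'})$, then
\[
\sum_{i=1}^r\frac{m_i-m_i'}{n_i}\,v(x_i)=v(c'/c)\in\Z^r .
\]
By Cramer's rule $n_i$ divides $\delta(m_i-m_i')$. Since $n_i$ is a power of $p$ and $|m_i-m_i'|<n_i$, we get $m=m'$.
\end{proof}

\begin{remark}
Choosing an extension of a valuation with invariants prime to $p$ is a familiar step in work on essential $p$-dimension; compare \cite[Lemma 13.3]{OR}. The choice of a composite field in \cite[Lemma 3.5]{McK} is a similar count of degrees.
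\end{remark}

\section{Reduction in the generic abelian crossed product}\label{sec3}

\subsection{$p$-Power central elements after a prime to $p$ extension}

\begin{definition}[\cite{AS}]
Replacing each $b_i$ by $b_ix_i$ gives the {\bf generic abelian crossed product} of $\Delta$, the central simple $F'$-algebra
\[
\cA=\cA_\Delta=\bigl(K(x_1,\dots,x_r)/F',\,z_\sigma,\,u,\,bx\bigr).
\]
Thus $z_ia=\sigma_i(a)z_i$ for $a\in K$, $z_iz_j=u_{ij}z_jz_i$, and $z_i^{n_i}=b_ix_i$.
\end{definition}

Let $E$ and $M$ be as in section \ref{sec2}, and write $K=F(\theta)$. The elements $\theta^jz^m$ with $0\leq j<|G|$ and $m\in I$ form an $E$-basis of $\cA_E=\cA\otimes_{F'}E$. The elements $t_iw_i$ of $\Delta_M=\Delta\otimes_FM$ satisfy the relations of the $z_i$, and the products $t^m\theta^jw^m$ are linearly independent. We may therefore regard $\cA_E$ as an $E$-subalgebra of $\Delta_M$, with
\begin{equation}\label{embed}
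z_i=t_iw_i .
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{reduce}
Let $y=\sum c_{j,m}\theta^jz^m$, with $c_{j,m}\in E$, be a nonzero element of $\cA_E$. There are a prime to $p$ extension $k/F$ and a nonzero element
\[
\oy=lw^m\in\Delta_k,\qquad m\in I,\quad l=\sum_j\gamma_j\theta^j,\quad \gamma_j\in k,
\]
with the following properties.
\begin{itemize}
\item[(i)] For this $m$, we have $\gamma_j=0$ whenever $c_{j,m}=0$.
\item[(ii)] If $S\subset\N$ is finite and the powers $y^s$, $s\in S$, are linearly dependent over $E$, then the powers $\oy^{\,s}$, $s\in S$, are linearly dependent over $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $v$ and $k$ from Lemma \ref{val}. Let $V$ be the valuation ring of $M$ and $\oM$ its residue field. Since $F\subset V$, reduction is a ring homomorphism $\Delta\otimes_FV\to\Delta_{\oM}$.

By \eqref{embed}, the coordinates of $y$ in the basis $\theta^jw^m$ of $\Delta_M$ are the $c_{j,m}t^m$. Choose one of least value, say $\lambda=c_{h,m}t^m$. Then $y/\lambda\in\Delta\otimes_FV$; let $\oy$ be its reduction. By Lemma \ref{val}(ii), the coordinates of $y/\lambda$ with second index $m'\neq m$ reduce to $0$. Those with second index $m$ are the elements $c_{j,m}/c_{h,m}$ of $E$, so their residues $\gamma_j$ lie in $k$, and $\gamma_h=1$. Hence $\oy$ has the stated form and (i) holds.

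Under the hypothesis of (ii) there is a nontrivial relation $\sum_{s\in S}\alpha_s(y/\lambda)^s=0$ with $\alpha_s\in M$. Divide it by an $\alpha_s$ of least value and reduce. This shows that the $\oy^{\,s}$ are dependent over $\oM$. As they lie in $\Delta_k$, they are dependent over $k$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{McK}}]\label{main}
Let $F$ have characteristic $p$, and let $\Delta=(K/F,w_\sigma,u,b)$ be an abelian crossed product whose group is a noncyclic $p$-group. Then $\cA_\Delta\otimes_{F'}E$ has a $p$-power central element for some prime to $p$ extension $E/F'$ if and only if $u$ is strongly degenerate. In that case one may take $E=F'$.
\end{theorem}

\begin{proof}
Suppose $u$ is strongly degenerate, and take $l$ and $m$ as in Lemma \ref{norm}(ii). Since $\sigma^m$ has order $p$, the element $lz^m\in\cA$ is not central, and $n_i$ divides $pm_i$ for all $i$. Hence $t^{pm}\in F'$ and $(lz^m)^p=t^{pm}(lw^m)^p\in F'$.

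Conversely, let $y=\sum c_{j,m}\theta^jz^m\in\cA_E$ be $p$-power central. In characteristic $p$ so is $y-c_{0,0}$, and we may assume $c_{0,0}=0$. Let $\oy=lw^m$ be given by Lemma \ref{reduce}. Part (ii), with $S=\{0,p\}$, gives $\oy^{\,p}\in k$.

If $m=0$, then $l^p\in k$, so $l\in k$ because $K_k/k$ is separable. This is impossible, since $l\neq0$ and $\gamma_0=0$ by part (i). Thus $\sigma^m\neq1$. Conjugation by $\oy$ induces $\sigma^m$ on $K_k$ and $\oy^{\,p}$ is central, so $\sigma^m$ has order $p$. By Lemma \ref{norm}, $u$ is strongly degenerate.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.10]{McK}}]\label{noncyclic}
In the setting of Theorem \ref{main}, suppose $u$ is not strongly degenerate, and let $E/F'$ be any prime to $p$ extension. Then $\cA_E$ has no $p$-power central element and is not cyclic.
\end{corollary}

\begin{proof}
The first assertion is part of the theorem. If $\cA_E$ were cyclic of degree $n=|G|$, it would contain a unit $\zeta$ with $\zeta^n\in E$ inducing an automorphism of order $n$ of a maximal subfield. Then $\zeta^{n/p}$ would be $p$-power central.
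\end{proof}

\begin{remark}
The corollary covers the algebras of \cite[Theorem 3.2]{AS}, whose matrices are non-degenerate. Indeed, an element $\sigma^m$ of order $p$ lies outside $\langle\sigma_i\rangle$ for some $i$. Then $\langle\sigma_i,\sigma^m\rangle$ is noncyclic, and the equation of Definition \ref{defsd} for this $i$ makes $u$ degenerate in the sense of \cite{AS}.
\end{remark}

\begin{remark}
For $E=F'$, the idea of removing the central part of $y$ and taking a leading term goes back to \cite{AS}; see \cite[Lemma 3.2]{McK}. That argument takes place in a twisted polynomial ring, which is not available over a general $E$. Lemma \ref{reduce} supplies a leading term over $E$.

The substitution \eqref{embed} is the usual way of untwisting a loop algebra, and the lemma can be viewed as a form, in coordinates, of the fixed point method. For that method see the going down and going up theorems of Reichstein--Youssin and Koll\'ar--Szab\'o, as presented in \cite[\S2]{RY}, and Gille's theorem on tame loop torsors \cite{Gi}. None of those results is used here.
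\end{remark}

\subsection{Indecomposability in degree $p^2$}

Lemma \ref{reduce} also gives the indecomposability statement of \cite[Theorem 3.16]{McK}, by one argument in all characteristics. Let $J$ be the subgroup of $K^*$ generated by the elements $g(a)/a$ with $g\in G$ and $a\in K^*$.

\begin{theorem}\label{indec}
Suppose $r=2$, $n_1=n_2=p$ and $u_{12}\notin J$. For every prime to $p$ extension $E/F'$, the algebra $\cA_E$ has no central simple $E$-subalgebra of degree $p$. In particular it is indecomposable.
\end{theorem}

\begin{proof}
Let $D$ be such a subalgebra. Taking the coefficient of $z^0$ is an $E$-linear map $D\to K\otimes_FE$ between spaces of dimension $p^2$. So some nonzero $y\in D$ is mapped to $0$ or to $\theta$. Since $D$ has degree $p$, the powers $1,y,\dots,y^p$ are linearly dependent. Hence so are $1,\oy,\dots,\oy^{\,p}$, where $\oy=lw^m$ is given by Lemma \ref{reduce}.

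If $m=0$, then Lemma \ref{reduce}(i) gives $\oy\in k^*\theta$. This is impossible, as $\theta$ has degree $p^2$ over $k$. So $\tau=\sigma^m$ has order $p$. The nonzero elements $1,\oy,\dots,\oy^{\,p-1}$ lie in distinct summands of $\Delta_k=\bigoplus_{m'\in I}K_kw^{m'}$, and $\oy^{\,p}\in K_k$. The dependence therefore forces $\oy^{\,p}\in k$, and $u$ is strongly degenerate by Lemma \ref{norm}.

Let $H$ be the group generated by $K^*$, $w_1$ and $w_2$. Then $H/J$ is a central extension of $G$ by $K^*/J$. Its commutator is an alternating bimultiplicative map $G\times G\to K^*/J$, sending $(\sigma_i,\sigma^m)$ to $u_{i,m}J$. By strong degeneracy, some element of order $p$ pairs trivially with all of $G$. The map thus factors through a cyclic quotient of $G$, and so is trivial. This gives $u_{12}\in J$, a contradiction.
\end{proof}

\begin{remark}
The examples are Saltman's \cite[Theorem 7.17]{Sa}. When $\Delta$ has exponent $p$, the algebra $\cA$ has exponent $p$ and index $p^2$; this is quoted from \cite{Sa} in \cite{McK}, and we do not reprove it. Indecomposability in higher degrees is treated in \cite{McK2} and \cite{Mou}.
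\end{remark}

\end{document}
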